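\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathrm{E}}
\newcommand{\IF}{\mathbb{I}}
\newcommand{\Vc}{\hat V_{\rm c}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Cluster-robust inference with unobserved clusters\\ in linear regression models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cluster-robust standard errors, and the tests used to choose among them, require the clusters to be observed. We determine how much actually has to be known. Each observation carries a noisy signal about its cluster, such as an identifier that may be wrong or missing, or a set of auxiliary variables. For every distribution of the signals, the minimax rate for estimating the variance of an OLS coefficient is $\nu^{-1/2}$, where $\nu$ is an explicit truncated $\chi^2$ divergence. Confidence intervals equivalent to those based on the true clusters exist if and only if $\nu\to\infty$, and the same number governs tests for clustering. Cluster sizes may be unequal and growing, and the form of the dependence within clusters is not specified. Inference needs far less information than finding the clusters. With $d$ auxiliary variables of fixed intra-cluster correlation, $d\to\infty$ is necessary and sufficient, whereas finding a cluster-mate requires $d$ of order $\log N$. Our estimator is exactly unbiased for the infeasible cluster-robust variance estimator. We also give versions that do not require the signal distribution to be known.

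\medskip\noindent\textbf{Keywords:} CRVE, unknown clusters, level of clustering, measurement error, effective number of clusters, minimax rate.

\medskip\noindent\textbf{JEL Codes:} C12, C13, C21, C23.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A cluster-robust variance estimator (CRVE) starts from a partition of the sample into groups that can be treated as independent. If the partition is wrong, the standard errors can be much too small, however large the sample. Yet the partition is often the part of the model about which least is known. Identifiers are withheld from public files, misreported, or reconstructed from other variables. The groups that share shocks need not correspond to any recorded variable.

The standard theory takes the partition as given; see \citet{CM}, \citet{DMN}, and \citet{HL}. \citet{IM}, \citet{CaiTest}, and \citet{MNW} weaken this requirement by testing a fine partition against a coarser one, but both partitions must still be observed. The restriction arises even in the application of \citet{MNW}, where classrooms have to be inferred from the characteristics of teachers. At the opposite extreme, \citet{KS} show that consistent discrimination of a mean is impossible when nothing is known about the dependence. \citet{Song} and \citet{Leung} avoid specifying it at the cost of a slower rate.

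Between these extremes lie methods that learn the dependence from additional data. \citet{BCL} and \citet{CaiPanel} threshold correlations estimated from a long panel, and \citet{DIKR} threshold correlations estimated from auxiliary outcomes. The arguments in the first two papers control all pairwise correlations at once, so the number of periods must grow faster than $\log N$. It is natural to ask whether the clusters have to be learned at all and, if not, what is needed instead.

We answer this question for a general model of noisy information about clusters. One number, $\nu$, measures how well the signals of two observations reveal whether they share a cluster. It equals the number of clusters when identifiers are exact and zero when the signals are useless. We construct a variance estimator with relative error of order $\nu^{-1/2}$, and we prove that no estimator does better, whatever the signal distribution. Thus inference is asymptotically as good as with known clusters exactly when $\nu\to\infty$. The same rate is the detection boundary for testing no clustering against unobserved clustering.

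This condition is weak. With $G$ clusters, it is enough that identifiers are recorded for a fraction $q\gg G^{-1/2}$ of the sample, or that they are correct for an unmarked fraction $q\gg G^{-1/4}$. It is also enough to have $d$ auxiliary variables with intra-cluster correlation $\rho\gg d^{-1/2}$. None of these thresholds can be improved. By contrast, finding an observation's cluster-mate among $G$ candidates requires $\nu$ to be of order $G$.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:procedure} describes the estimator, gives its finite-sample properties, and relates it to earlier ideas. Section~\ref{sec:theory} contains the matching upper and lower bounds. Section~\ref{sec:unknown} deals with unknown signal distributions, Section~\ref{sec:examples} works out three examples, and Section~\ref{sec:conclusion} concludes. The proofs are in Appendix~\ref{sec:proofs}.

\section{The Regression Model with Unobserved Clusters}
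\label{sec:model}

Consider the model
\begin{equation}
\bm y=\bm X\bm\beta+\bm u,
\end{equation}
where $\bm X$ is a nonrandom $N\times k$ matrix of full column rank with rows $\bm x_i^\top$. The coefficient of interest is $\beta_1$. Let $\bm z$ be the first column of $\bm X(\bm X^\top\bm X)^{-1}$, and define the scores $s_i=z_iu_i$. The OLS estimator satisfies $\hat\beta_1-\beta_1=\sum_i s_i$.

The observations are divided into clusters, indexed by $g$, of sizes $N_g$. The partition is nonrandom and unknown. The disturbances have mean zero and are independent across clusters. Put
\[
S_g=\sum_{i\in g}s_i,\qquad T_g=S_g^2+\sum_{i\in g}s_i^2,\qquad
V=\sum_g\E S_g^2,\qquad D=\sum_i\E s_i^2 .
\]
Then $V=\Var(\hat\beta_1)$, and $D$ is the variance that would apply without clustering. Let $\hat s_i=z_i\hat u_i$ be the empirical scores, which sum to zero, and define $\hat S_g$ and $\hat T_g$ from them in the same way. The usual estimators of $V$ and $D$ are
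\begin{equation}
\Vc=\sum_g\hat S_g^2\quad\text{and}\quad \hat D=\sum_i\hat s_i^2 .
\end{equation}
The first is infeasible. In place of the partition, we observe a signal $W_i$ for each observation, with values in an arbitrary measurable space.

\begin{assumption}
\label{as:signal}
Each cluster has an unobserved type $a_g$, and the types are i.i.d. Given the types, the signals are independent, and $W_i$ has distribution $Q(\cdot\mid a_g)$ for $i\in g$. The types and signals are independent of $\bm u$.
\end{assumption}

Let $P$ be the distribution of one signal. Let $P_0=P\otimes P$ be the joint distribution of two signals from different clusters, and $P_1$ that of two signals from the same cluster. Subscripts 0 and 1 on $\E$ and $\Var$ refer to these distributions, which may change with $N$. For a number $G\ge1$, which will measure the effective number of clusters, define
\begin{equation}
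\label{nu}
p=\frac{dP_1}{d(P_1+GP_0)}\quad\text{and}\quad \nu=(G+1)\,\E_1p-1 .
\end{equation}
Here $p(w,w')$ is the posterior probability that two observations with signals $w$ and $w'$ share a cluster, when the prior odds are $1$ to $G$.

\begin{remark}
Let $\chi^2=\E_0(dP_1/dP_0-1)^2$, with $\chi^2=\infty$ if the density does not exist. Lemma~\ref{lem:nu} shows that $0\le\nu\le\min\{G,\chi^2\}$, and that $\nu\to\chi^2$ as $G\to\infty$ for a fixed signal distribution. Thus $\nu$ is a truncated $\chi^2$ divergence. Up to scale, it belongs to the family studied by \citet{GV}.
\end{remark}

\begin{remark}
The independence in Assumption~\ref{as:signal} is the analog of nondifferential measurement error. It is natural for identifiers that are masked or lost at random, and more restrictive for auxiliary outcomes. Section~\ref{sec:screen} dispenses with it.
\end{remark}

\section{The Estimation and Testing Procedure}
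\label{sec:procedure}

The idea is to sum the cross-products of the scores over all pairs, weighted by the similarity of their signals. Nearly all of the pairs that receive weight may be from different clusters. Their contributions have mean close to zero and average out. The true pairs contribute a known fraction of what they would contribute to $\Vc$, and we can divide by that fraction.

\subsection{The Variance Estimator}

Let $K(w,w')$ be a symmetric function that is square integrable under $P_0$ and $P_1$. Write $K_{ij}=K(W_i,W_j)$, $\kappa_0=\E_0K$, and $\kappa_1=\E_1K$, and suppose that $\gamma=\kappa_1-\kappa_0>0$. Our estimator is
\begin{equation}
\label{Vhat}
\hat V=\frac{1}{\kappa_1-\kappa_0}\Big(\kappa_1\hat D+\sum_{i\ne j}K_{ij}\hat s_i\hat s_j\Big).
\end{equation}
Its accuracy depends on
\begin{equation}
\nu(K)=\frac{\gamma^2}{\Var_0K+G^{-1}\Var_1K},
\end{equation}
which we take to be infinite if the denominator is zero.

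\begin{theorem}
\label{thm:finite}
Let Assumption~\ref{as:signal} hold. For every partition, every realization of $\bm u$, and every $G\ge1$,
\[
\E(\hat V\mid\bm u)=\Vc
\quad\text{and}\quad
\E\big((\hat V-\Vc)^2\mid\bm u\big)\le\frac{8}{\nu(K)}
\max\Big\{\Big(\sum_g\hat T_g\Big)^{2},\;G\sum_g\hat T_g^2\Big\}.
\]
If $\nu>0$, the kernel $K=p$ satisfies $\nu(K)\ge\nu$.
\end{theorem}

\begin{remark}
The proof uses only the facts that the $\hat s_i$ sum to zero and are independent of the signals. The theorem therefore applies to the scores of nonlinear estimators as well. It also applies when a fine level of clustering is observed and the coarse level is not. In that case, $i$ indexes fine clusters.
\end{remark}

\subsection{Implementation}

\begin{algorithm}[Inference with unobserved clusters]\leavevmode
\begin{enumerate}
\item Estimate the model by OLS, and compute the $\hat s_i$ and $\hat D$.
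\item Choose a kernel, and obtain $\kappa_0$ and $\kappa_1$ from the signal distribution or by one of the methods in Section~\ref{sec:unknown}.
\item Compute $\hat V$ from \eqref{Vhat}, replacing a negative value by zero. Report the interval $\hat\beta_1\pm\Phi^{-1}(1-\alpha/2)\hat V^{1/2}$.
\item To test $V=D$ against $V\ge(1+\delta)D$, reject when $\hat V>(1+\delta/2)\hat D$.
\end{enumerate}
\end{algorithm}

If the signals are exact identifiers and $K_{ij}=\IF(W_i=W_j)$, then $\hat V=\Vc$. Apart from finite-sample factors, $\hat V-\hat D$ is then the numerator of the score-variance statistic of \citet{MNW}.

\subsection{Related Methods}

Kernel-weighted sums of score products go back, in spatial settings, to \citet{Conley}, who allows for bounded errors in location; see also \citet{CMol}. \citet{Cao} form clusters from an observed measure of distance. These methods need the dependent pairs to be close in the observed metric. In \eqref{Vhat}, almost all of the dependent pairs may receive zero weight.

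The idea that many weak markers can calibrate a variance without identifying the related individuals appears in the genomic control method of \citet{DR}. Our lower bound uses a second-moment calculation over random matchings. Such calculations come from the broken-sample problem, in which $\chi^2$ information determines whether dependence between two unordered samples can be detected; see \citet{BH} and \citet{JWX}. \citet{DCK} show that recovering a Gaussian matching requires information of order $\log N$. To our knowledge, the unbiased estimator \eqref{Vhat} is new, as is the determination of the minimax rate for the variance under an arbitrary signal distribution.

\section{Asymptotic Theory}
\label{sec:theory}

We first state the conditions on the regression. They are of the kind that would be needed if the clusters were known.

\begin{assumption}
\label{as:X}
For a constant $C_0$, $\max_i\|\bm x_i\|\le C_0$, and the smallest eigenvalue of $N^{-1}\bm X^\top\bm X$ is at least $1/C_0$.
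\end{assumption}

\begin{assumption}
\label{as:u}
The variance $V$ is positive and finite. For a constant $C$ and a number $G=G_N\in[1,N]$,
\[
\sum_g\E T_g^2\le\frac{CV^2}{G},\qquad
\max_gN_g\le\frac{CN}{G},\qquad
D+\E\|\hat{\bm\beta}-\bm\beta\|^2\le CV .
\]
\end{assumption}

The first two conditions in Assumption~\ref{as:u} make $G$ an effective number of clusters, in the spirit of \citet{CSS}. The first holds, for example, if $\E T_g^2$ is at most a constant times $(\E T_g)^2$ and no cluster accounts for more than a multiple of $1/G$ of $\sum_g\E T_g$. The third rules out cancellation that would make $\hat\beta_1$ unusually precise. Nothing is assumed about the rate at which $V$ declines, so weak dependence, random effects, and factor structures are all permitted.

For given $\bm X$, let $\mathcal P_G$ be the set of all partitions, coefficients, and distributions of $\bm u$ that satisfy Assumption~\ref{as:u}. The constant $C$ is fixed, and it is taken to exceed a value that depends only on $C_0$. All orders and limits in this section are uniform over $\mathcal P_G$.

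\subsection{Theory for the Variance Estimator}

\begin{theorem}
\label{thm:upper}
Let Assumptions~\ref{as:signal}--\ref{as:u} hold. Then
\[
\hat V/V=1+O_P\big(\nu(K)^{-1/2}+G^{-1/2}\big)
\quad\text{and}\quad
(\hat D-D)/V=O_P(G^{-1/2}).
\]
If $G\to\infty$ and $\nu(K)\to\infty$, then $(\hat\beta_1-\beta_1)/\hat V^{1/2}$ converges in distribution to ${\rm N}(0,1)$. If $0<\delta\le1$ and $\delta^2\min\{\nu(K),G\}\to\infty$, then both error probabilities of the test in Algorithm~1 tend to zero.
\end{theorem}

Because $\nu\le G$, the kernel $K=p$ gives $\hat V/V=1+O_P(\nu^{-1/2})$.

\subsection{Lower Bound}

The next theorem covers all procedures, including those that search over partitions or that use the residuals to help locate the clusters.

\begin{theorem}
\label{thm:lower}
Let Assumptions~\ref{as:signal} and~\ref{as:X} hold. There is a number $G_0$, depending only on $C_0$, with the following property. Let $G_0\le G\le N$, let the signal distribution be arbitrary and known, and put $\delta=(1+\nu)^{-1/2}/32$. Then:
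\begin{itemize}
\item[(i)] For every test of $V=D$ against $V\ge(1+\delta)D$, the largest Type~I and Type~II error probabilities over $\mathcal P_G$ sum to at least $2/3$.
\item[(ii)] For every estimator $\tilde V$ based on $\bm y$, $\bm X$, and the signals,
\[
\sup_{\mathcal P_G}\;\Pr\big(|\tilde V/V-1|\ge\delta/4\big)\ge1/3 .
\]
\end{itemize}
Both statements remain true if $\bm\beta$ is known and no cluster has more than two members.
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that, for $\nu\ge1$, the minimax relative error and the detection boundary are both of exact order $\nu^{-1/2}$. The constants do not depend on the signal distribution. With exact identifiers the rate is the familiar $G^{-1/2}$, so $\nu$ is the effective number of clusters that the signals leave available.

\begin{corollary}
\label{cor:iff}
Let Assumptions~\ref{as:signal} and~\ref{as:X} hold, and let $G\to\infty$. For any sequence of known signal distributions, the following are equivalent.
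\begin{itemize}
\item[(a)] $\nu\to\infty$.
\item[(b)] Some estimator satisfies $\tilde V/V=1+o_P(1)$.
\item[(c)] The endpoints of some feasible interval differ by $o_P(V^{1/2})$ from those of the infeasible interval $\hat\beta_1\pm\Phi^{-1}(1-\alpha/2)\Vc^{1/2}$.
\item[(d)] For each $\delta>0$, some test of $V=D$ against $V\ge(1+\delta)D$ has both error probabilities tending to zero.
\end{itemize}
\end{corollary}

\begin{remark}
\label{rem:scope}
The lower bound is a statement about the worst case in $\mathcal P_G$. The hard distributions have clusters of size at most two, and they concentrate the variance on a number of observations of order $G$. If the clusters are known to be large, it may be possible to do better by pooling evidence across many pairs. We do not study that case.
\end{remark}

\subsection{Inference without Recovery of the Clusters}

Locating even one cluster-mate takes much more information than Corollary~\ref{cor:iff} requires.

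\begin{proposition}
\label{prop:recover}
Let Assumption~\ref{as:signal} hold, and let $G$ be an integer. Suppose that observation~1 has exactly one cluster-mate, which is equally likely to be any of $G$ given observations, and that the rest of these are singletons. Then no rule based on the signals names the cluster-mate with probability greater than $3\{(1+\nu)/(1+G)\}^{1/2}$.
\end{proposition}

Thus, throughout the range $1\ll\nu\ll G$, the cluster-robust interval can be reproduced although the search for a cluster-mate almost always fails.

\subsection{Fixed-$\nu$ Asymptotic Theory}

When $\nu$ stays bounded, $V$ cannot be estimated consistently. Nevertheless, any informative signal gives a valid interval of the right order. Suppose that the signal distribution is fixed and $P_1\ne P_0$. Then $Q(B\mid a_g)$ has positive variance for some set $B$. Let $\phi$ be the indicator of $B$, standardized to have mean zero and variance one under $P$. The correlation $\lambda=\E_1\phi(W)\phi(W')$ is positive.

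\begin{proposition}
\label{prop:bit}
Let Assumptions~\ref{as:signal}--\ref{as:u} hold with $G\to\infty$. Let $R=\sum_i\phi(W_i)\hat s_i$, and let $c_\alpha$ be the $1-\alpha/2$ quantile of the $t(1)$ distribution. The interval $\hat\beta_1\pm c_\alpha|R|/\lambda^{1/2}$ has asymptotic coverage at least $1-\alpha$, and its length is $O_P(V^{1/2})$.
\end{proposition}

One noisy bit per observation is therefore enough for inference at the correct rate, with no knowledge of the number of clusters or their sizes. Only the constant is lost.

\section{Unknown Signal Distributions}
\label{sec:unknown}

The estimator \eqref{Vhat} involves just two features of the signal distribution. The first, $\kappa_0$, is easy to estimate. The second, $\kappa_1$, is an average over pairs that we cannot identify. We give two ways around this difficulty.

\subsection{Two Measurements}

Suppose that $W_i=(W_i^1,W_i^2)$, where the components are independent given the type. They might be identifiers from two sources, each with its own unknown pattern of errors. The pair $(W_i^1,W_i^2)$ then has the same distribution as $(W_i^1,W_j^2)$ for a cluster-mate $j$, so each observation can stand in for its own cluster-mate. For a function $\psi$, set
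\[
K_{ij}=\frac{\psi(W_i^1,W_j^2)+\psi(W_j^1,W_i^2)}{2},\qquad
\hat\kappa_1=\frac1N\sum_iK_{ii},\qquad
\hat\kappa_0=\frac{\sum_{i\ne j}K_{ij}}{N(N-1)}.
\]
Let $\sigma_1^2$ and $\sigma_0^2$ be the variances of $\psi(W_i^1,W_j^2)$ for $i$ and $j$ in the same cluster and in different clusters, and put $\nu^*=\gamma^2/(\sigma_0^2+\sigma_1^2/G)$.

\begin{theorem}
\label{thm:two}
Let Assumptions~\ref{as:signal}--\ref{as:u} hold with two measurements, and suppose that $G\to\infty$ and $\nu^*\to\infty$. Then Theorem~\ref{thm:upper} holds, with $\nu^*$ in place of $\nu(K)$, when $\hat\kappa_0$ and $\hat\kappa_1$ are used in \eqref{Vhat}.
\end{theorem}

\subsection{Screening with Auxiliary Outcomes}
\label{sec:screen}

If a screening rule retains nearly all of the true pairs and discards nearly all of the others, we can simply set $\kappa_1=1$ and $\kappa_0=0$. Assumption~\ref{as:signal} is then not needed. Write $i\sim j$ when distinct observations share a cluster, and $i\not\sim j$ when they are in different clusters. Let $\bm u_g$ and $\bm W_g$ collect the disturbances and signals of cluster~$g$.

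\begin{theorem}
\label{thm:screen}
Let Assumption~\ref{as:X} hold, with $\max_gN_g\le m\le N$ and $\max_i\E u_i^4\le C$. Let the pairs $(\bm u_g,\bm W_g)$ be independent across clusters, and let $K$ be symmetric with values in $[0,1]$. Suppose that either
\begin{itemize}
\item[(a)] $\E(\bm u_g\mid\bm W_g)=\bm0$ for all $g$, or
\item[(b)] the signals are vectors, $K(-w,w')=K(w,w')$, and each $(\bm u_g,\bm W_g)$ is distributed symmetrically about zero.
\end{itemize}
Put $\pi_1=(Nm)^{-1}\sum_{i\sim j}\E(1-K_{ij})$ and $\pi_0=N^{-2}\sum_{i\not\sim j}\E K_{ij}$. Then
\[
N\Big(\hat D+\sum_{i\ne j}K_{ij}\hat s_i\hat s_j-\Vc\Big)=O_P\big(m\pi_1^{1/2}+m\pi_0^{1/4}\big).
\]
\end{theorem}

When $NV$ is bounded away from zero, the right-hand side bounds the error relative to $V$. It does not involve $N$. For clusters of bounded size, it suffices that $\pi_0$ and $\pi_1$ tend to zero, however slowly, even if almost every retained pair is false. Case~(b) allows the signals to be correlated with the disturbances, as auxiliary outcomes usually are.

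\section{Examples}
\label{sec:examples}

Throughout this section $G\to\infty$. Sufficiency follows from Theorem~\ref{thm:upper}. Necessity follows from Theorem~\ref{thm:lower} and, in the last two examples, from the bound $\nu\le\chi^2$.

\paragraph{Missing identifiers.} Let the types have a continuous distribution. The signal equals the type with probability $q$, and otherwise it is missing. Then $p=1$ for two recorded and equal signals, and $p=1/(G+1)$ when either is missing. Hence $\nu=Gq^2$. The infeasible interval can be reproduced if and only if $Gq^2\to\infty$. Here $\chi^2=\infty$ for every $q>0$, so the truncation in \eqref{nu} is essential.

\paragraph{Misreported identifiers.} Let the types be uniform on $G$ codes. Each observation reports its cluster's code with probability $q$, and otherwise it reports a random code. Then $\chi^2=q^4(G-1)$. The kernel $K_{ij}=\IF(W_i=W_j)$ has $\kappa_0=1/G$, $\kappa_1=q^2+(1-q^2)/G$, and $\nu(K)\ge q^4G/8$. The necessary and sufficient condition is $Gq^4\to\infty$, which allows nearly every report to be wrong. If $q$ is unknown, Theorem~\ref{thm:two} applies under the same condition when two independent reports are available.

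The usual practice is to cluster by the reported code. The resulting estimator has conditional mean $\hat D+\kappa_1(\Vc-\hat D)-\kappa_0\Vc$. It therefore captures only a fraction of about $q^2$ of the variance due to clustering.

\paragraph{Auxiliary variables.} Let $W_i=\rho^{1/2}a_g+(1-\rho)^{1/2}e_i$, where $a_g$ and $e_i$ are independent standard normal vectors of dimension $d$, and $0<\rho\le1/2$. Then $\chi^2=(1-\rho^2)^{-d}-1$. The kernel $K_{ij}=W_i^\top W_j$ has $\kappa_0=0$, $\kappa_1=d\rho$, and $\nu(K)\ge d\rho^2/3$. The necessary and sufficient condition is $d\rho^2\to\infty$. By Proposition~\ref{prop:recover}, finding a cluster-mate among $N-1$ candidates requires $d\rho^2$ to be at least of order $\log N$.

Neither normality nor equal correlations are essential. Suppose that the $d$ variables are mutually independent, centered, and uniformly sub-Gaussian, and that $|\E W_i^\top W_j|\ge d\rho$ whenever $i\sim j$. Take $K_{ij}=\IF(|W_i^\top W_j|>d\rho/2)$. Bernstein's inequality bounds $\pi_0$ and $\pi_1$ by $2\exp(-cd\rho^2)$ for a constant $c>0$. Under the conditions of Theorem~\ref{thm:screen}, the error vanishes if $cd\rho^2-4\log m\to\infty$. The sample size in the usual condition for thresholding is thus replaced by the largest cluster size.

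\section{Conclusion}
\label{sec:conclusion}

Cluster-robust inference does not require the clusters to be observed, or even to be recoverable. It requires that the divergence $\nu$ between the signals of cluster-mates and those of unrelated observations be large. That number determines the best attainable accuracy of a standard error and the smallest departure from no clustering that a test can detect. A weighted sum of score products attains both rates.

For applied work, the results suggest that imperfect identifiers should be corrected for, rather than ignored or taken at face value, and that a second noisy identifier is enough to make the correction. They also indicate that a moderate number of auxiliary variables can be useful in a very large sample.

The results have limits. The matching bounds rely on Assumption~\ref{as:signal}, and they determine rates but not optimal constants. Theorem~\ref{thm:screen} gives only a sufficient condition when that assumption fails. The coverage statements are asymptotic, and we have not studied finite-sample performance by simulation.

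\appendix
\numberwithin{equation}{section}
\section{Proofs of Main Results}
\label{sec:proofs}

Throughout, $c$ denotes a positive constant that depends at most on $C_0$ and $C$. We write $\bm\Delta=\hat{\bm\beta}-\bm\beta$ and $\bm q_i=z_i\bm x_i$. By Assumption~\ref{as:X},
\begin{equation}
\label{shat}
\hat s_i=s_i-\bm q_i^\top\bm\Delta,\qquad |z_i|\le C_0^2/N,\qquad\|\bm q_i\|\le c/N .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:finite}}

Condition on $\bm u$. Define $\bar K(w)=\int K(w,w')\,dP(w')-\kappa_0$ and
\[
K^\circ(w,w')=K(w,w')-\kappa_0-\bar K(w)-\bar K(w').
\]
Then $K^\circ$ integrates to zero in each argument under $P$, and
\begin{equation}
\label{anova}
\Var_0K=2\,\E\bar K^2+\E_0(K^\circ)^2 .
\end{equation}
Because $\sum_i\hat s_i=0$,
\[
\sum_{i\ne j}K_{ij}\hat s_i\hat s_j=-\kappa_0\hat D-2\sum_i\bar K(W_i)\hat s_i^2+\sum_{i\ne j}K^\circ_{ij}\hat s_i\hat s_j .
\]
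Subtracting $\gamma\Vc$ from $\gamma\hat V$ and collecting the terms in each cluster gives
\[
\gamma(\hat V-\Vc)=\sum_gA_g+2\sum_{g<g'}B_{gg'},
\]
where
\[
A_g=\sum_{i\ne j\in g}(K_{ij}-\kappa_1)\hat s_i\hat s_j-2\hat S_g\sum_{i\in g}\bar K(W_i)\hat s_i,
\qquad
B_{gg'}=\sum_{i\in g}\sum_{j\in g'}K^\circ_{ij}\hat s_i\hat s_j .
\]
The $A_g$ are independent with mean zero. Each $B_{gg'}$ has mean zero given the signals in either one of its two clusters. Hence all the terms have mean zero and are mutually uncorrelated. This proves unbiasedness.

By Lemma~\ref{lem:moments}(i) and~(ii),
\[
\E A_g^2\le8\hat T_g^2\Var_1K+8\hat T_g^2\,\E\bar K^2 .
\]
Applying Lemma~\ref{lem:moments}(i) first in cluster $g$, given the signals in $g'$, and then in cluster $g'$, gives $\E B_{gg'}^2\le\hat T_g\hat T_{g'}\E_0(K^\circ)^2$. Summing and using \eqref{anova},
\[
\gamma^2\,\E(\hat V-\Vc)^2\le8\Var_1K\sum_g\hat T_g^2+4\Var_0K\Big(\sum_g\hat T_g\Big)^2 ,
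\]
which implies the stated bound. For $K=p$, Lemma~\ref{lem:nu} gives $\nu(K)=G\gamma/(1-\kappa_1)\ge\nu$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

By Assumption~\ref{as:u}, $\|\bm\Delta\|^2=O_P(V)$ and $\sum_g(N_g/N)^2\le C/G$. By \eqref{shat},
\[
(\hat S_g-S_g)^2+\sum_{i\in g}(\hat s_i-s_i)^2\le c\|\bm\Delta\|^2(N_g/N)^2 ,
\]
and the sum of these terms over $g$ is $O_P(V/G)$. Both $\sum_gS_g^2$ and $\sum_is_i^2$ have variance at most $\sum_g\E T_g^2\le CV^2/G$. The Chebyshev and Cauchy--Schwarz inequalities therefore give
\begin{equation}
\label{oracle}
\Vc=V+O_P(VG^{-1/2})\quad\text{and}\quad\hat D=D+O_P(VG^{-1/2}).
\end{equation}
Also $\hat T_g\le2T_g+c\|\bm\Delta\|^2(N_g/N)^2$, so that
\begin{equation}
\label{That}
\sum_g\hat T_g=O_P(V)\quad\text{and}\quad\sum_g\hat T_g^2=O_P(V^2/G).
\end{equation}
Theorem~\ref{thm:finite} and the conditional Chebyshev inequality now yield $\hat V-\Vc=O_P(V\nu(K)^{-1/2})$. With \eqref{oracle}, this proves the first claim.

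The $S_g$ are independent, and $V^{-2}\sum_g\E S_g^4\le C/G$. Lyapunov's theorem gives the normal limit. Finally, $V-(1+\delta/2)D$ equals $-\delta V/2$ under the null hypothesis and is at least $\delta V/4$ under the alternative. Its estimation error is $o_P(\delta V)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\emph{Construction.} We have $\sum_iz_i^2\ge1/(C_0^2N)$ and $|z_i|\le C_0^2/N$. Hence at least $c_1N$ observations have $|z_i|\ge1/(2C_0N)$, where $c_1=3/(4C_0^6)<1$. Let $n=\lfloor c_1G/2\rfloor$, and call $2n$ of these observations active. All other observations are singletons with $u_i=0$, and we take $\bm\beta=\bm0$. The informative data are the pairs $(W_i,s_i)$ for active $i$.

Divide the active observations uniformly at random into $n$ couples. For $f\in[0,1/8]$, make each couple, independently,
\begin{itemize}
\item one cluster with independent Rademacher scores, with probability $1/2$;
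\item one cluster with a common Rademacher score, with probability $f$;
\item two singletons with independent Rademacher scores, with probability $1/2-f$.
\end{itemize}
Let $n_f$ be the number of couples of the second kind. Given the couples and their kinds, $D=2n$ and $V=2n+2n_f$. Moreover, $T_g\le6$, $N_g\le2$, and $|u_i|\le2C_0N$. It follows that $\sum_g\E T_g^2\le72n$ and that $\E\|\bm\Delta\|^2$ is at most $n$ times a constant depending on $C_0$. Every such distribution is therefore in $\mathcal P_G$, once $C$ and $G_0$ are large enough. Let $\mathbb M_f$ be the resulting mixture distribution of the data.

Let $\mu_0$ and $\mu_1$ be the products of $P_0$ and $P_1$, respectively, with the distribution of two independent Rademacher variables $(s,s')$. The data from one couple have distribution
\[
\Lambda_f=\tfrac12\mu_1+(\tfrac12-f)\mu_0+f(1+ss')\mu_1 .
\]
We set $f=2\delta=(1+\nu)^{-1/2}/16$ and show that the total variation distance between $\mathbb M_f$ and $\mathbb M_0$ is less than $1/4$.

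\emph{Truncation.} On the set $\{p\le1/2\}$, $P_1$ has density $Gp/(1-p)\le2Gp$ with respect to $P_0$. Let $\ell$ equal this density on that set and zero elsewhere, and let $\eta=P_1(p>1/2)$. Since $G\,\E_1p\le1+\nu$,
\begin{equation}
\label{trunc}
\E_0\ell^2=\E_1\ell\le2(1+\nu)\quad\text{and}\quad\eta\le2\,\E_1p\le2(1+\nu)/G .
\end{equation}
Put $b(w)=1-\int\ell(w,w')\,dP(w')$. The marginals of $P_1$ equal $P$, so $0\le b\le1$ and $\E b=\eta$. Define
\[
r=b(w)+b(w')-\eta\quad\text{and}\quad h=\ell(w,w')(1+ss')-1+r .
\]
Under $\mu_0$, $h$ is the orthogonal projection of $\ell(1+ss')$ on the functions that integrate to zero over each of $(w,s)$ and $(w',s')$. Consequently,
\begin{equation}
\label{hbound}
\int h^2d\mu_0\le2\,\E_0\ell^2\le4(1+\nu),\qquad h\ge-2,\qquad\int r^2d\mu_0\le2\eta .
\end{equation}
We compare both $\Lambda_f$ and $\Lambda_0$ with the probability measure
\[
\Lambda'=\tfrac12\mu_1+\tfrac12(1+2fh)\mu_0\;\ge\;\tfrac12\mu_1+\tfrac14\mu_0 .
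\]
Let $\mathbb M'$ be the distribution of the data when the random couples are drawn from $\Lambda'$.

\emph{First comparison.} Direct subtraction gives
\[
\Lambda_f-\Lambda'=f(1+ss')\,\IF(p>1/2)\,\mu_1-f\,r\,\mu_0 .
\]
Use the inequality $(x+y)^2/(v+w)\le x^2/v+y^2/w$ for the densities, together with the lower bound on $\Lambda'$. The $\chi^2$ divergence of $\Lambda_f$ from $\Lambda'$ is then at most $f^2(4\eta+8\eta)$. Given the couples, the data consist of $n\le G/2$ independent draws. By \eqref{trunc}, their $\chi^2$ divergence is at most
\[
\exp(12nf^2\eta)-1\le\exp(12/256)-1<0.049 .
\]
Total variation distance is at most half the square root of the $\chi^2$ divergence, and averaging over the couples cannot increase it. Thus $\mathbb M_f$ and $\mathbb M'$ are within $0.111$ of each other.

\emph{Second comparison.} Under both $\Lambda'$ and $\Lambda_0$, a couple is drawn from $\mu_1$ with probability $1/2$. Condition on which couples these are and on their data, which have the same distribution in the two cases. The remaining observations are matched uniformly at random. Each remaining couple has density $1+2fh$ with respect to $\mu_0$ in one case and density~1 in the other. By \eqref{hbound}, $\int(2fh)^2d\mu_0\le1/16$. Lemma~\ref{lem:match} bounds the conditional $\chi^2$ divergence by $1/15$. Thus $\mathbb M'$ and $\mathbb M_0$ are within $0.130$ of each other, and $\mathbb M_f$ and $\mathbb M_0$ are within $1/4$.

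\emph{Conclusion.} Under $\mathbb M_0$, $V=D=2n$. Under $\mathbb M_f$, $n_f$ is binomial with mean $nf$. Since $\nu\le G$, we have $nf\ge48$ when $G_0$ is large enough. By Chebyshev's inequality, $n_f\ge nf/2$, and hence $V\ge(1+\delta)D$, with probability at least $11/12$. The two error probabilities of any test therefore sum to at least $1-1/4-1/12=2/3$. This proves~(i).

For~(ii), consider the test that rejects when $\tilde V\ge2n(1+\delta/4)$. Because $(1+\delta)(1-\delta/4)\ge1+\delta/4$, it can make an error on the distributions just used only if $|\tilde V/V-1|\ge\delta/4$. That event must therefore have probability at least $1/3$ under one of them. \qed

\subsection{Proof of Corollary~\ref{cor:iff}}

Theorem~\ref{thm:upper} with $K=p$, together with \eqref{oracle}, shows that (a) implies the other three statements. Under (c), the squared length of the interval, suitably scaled, is an estimator that satisfies~(b). If $\nu$ is bounded along a subsequence, then $\delta$ in Theorem~\ref{thm:lower} is bounded away from zero along it, and both (b) and (d) fail. \qed

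\subsection{Proofs of Propositions~\ref{prop:recover} and~\ref{prop:bit}}

For Proposition~\ref{prop:recover}, let $\kappa=\E_1p=(1+\nu)/(1+G)$ and $t=\kappa^{1/2}/(1+\kappa^{1/2})$. Markov's inequality gives $P_1(p>t)\le2\kappa^{1/2}$. On $\{p\le t\}$, $dP_1/dP_0\le G\kappa^{1/2}$. If the cluster-mate is $j$, the probability that a rule names $j$ is therefore at most $2\kappa^{1/2}+G\kappa^{1/2}\theta_j$. Here $\theta_j$ is the probability that it names $j$ when observation~1 and all the candidates have independent signals. Average over $j$ and use $\sum_j\theta_j\le1$.

For Proposition~\ref{prop:bit}, take any sequence of distributions in $\mathcal P_G$. Given $\bm u$, $R$ is a sum over clusters of independent terms with mean zero. Its conditional variance is $\hat\sigma^2=\lambda\Vc+(1-\lambda)\hat D\ge\lambda\Vc$. By Lemma~\ref{lem:moments}(iii), \eqref{oracle}, and \eqref{That}, the conditional Lyapunov ratio is $O_P(1/G)$. Hence $R/\hat\sigma$ is conditionally asymptotically standard normal. It follows that $(\hat\beta_1-\beta_1)/\Vc^{1/2}$ and $R/\hat\sigma$ converge jointly to independent standard normal variables, whose ratio is distributed as $t(1)$. The half-length is at least $c_\alpha|R/\hat\sigma|\Vc^{1/2}$, which gives the coverage. The bound on the length follows from $\hat\sigma^2=O_P(V)$. \qed

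\subsection{Proof of Theorem~\ref{thm:two}}

By convexity, $\Var_0K\le\sigma_0^2$ and $\Var_1K\le\sigma_1^2$, so $\nu(K)\ge\nu^*$. Each $K_{ii}$ has mean $\kappa_1$ and variance $\sigma_1^2$, and it is independent of all but $CN/G$ of the others. Hence $\Var(\hat\kappa_1)\le C\sigma_1^2/G$.

Next, split $\sum_{i\ne j}(K_{ij}-\kappa_0)$ into two parts. The terms with $i\not\sim j$ have mean zero, and each is independent of all but $4CN^2/G$ of the others. Their sum has variance at most $4CN^4\sigma_0^2/G$. There are at most $CN^2/G$ terms with $i\sim j$, each with $L_2$ norm at most $\gamma+\sigma_1$. It follows that
\[
|\hat\kappa_1-\kappa_1|+|\hat\kappa_0-\kappa_0|=\gamma\,O_P\big((\nu^*)^{-1/2}+G^{-1}\big).
\]
The feasible estimator equals $\{\gamma\hat V+(\hat\kappa_1-\kappa_1)\hat D\}/(\hat\kappa_1-\hat\kappa_0)$, and $\hat D=O_P(V)$. The result now follows from Theorem~\ref{thm:upper} and its proof. \qed

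\subsection{Proof of Theorem~\ref{thm:screen}}

Under either (a) or (b), the disturbances have mean zero, so $\E\|\bm\Delta\|^2\le cm/N$. The error is
\[
-\sum_{i\sim j}(1-K_{ij})\hat s_i\hat s_j+\sum_{i\not\sim j}K_{ij}\hat s_i\hat s_j .
\]
By \eqref{shat}, $|\hat s_i|\le c(1+|u_i|)(1+\|\bm\Delta\|)/N$. Also,
\[
\E\{(1-K_{ij})(1+|u_i|)(1+|u_j|)\}\le c\{\E(1-K_{ij})\}^{1/2}.
\]
There are at most $Nm$ pairs with $i\sim j$. By the Cauchy--Schwarz inequality, the first sum is $O_P(m\pi_1^{1/2}/N)$.

The second sum equals $F_1-2\bm\Delta^\top\bm F_2+\bm\Delta^\top\bm F_3\bm\Delta$, where
\[
F_1=\sum_{i\not\sim j}K_{ij}s_is_j,\qquad
\bm F_2=\sum_{i\not\sim j}K_{ij}s_i\bm q_j,\qquad
\bm F_3=\sum_{i\not\sim j}K_{ij}\bm q_i\bm q_j^\top .
\]
A product of kernel values and scores has mean zero if some cluster contributes exactly one score. Under (a), this follows by conditioning on all the signals. Under (b), it follows by changing the sign of that cluster's disturbances and signals, which leaves the kernel unchanged. Hence the contributions to $F_1$ from different unordered pairs of clusters are uncorrelated. So are the contributions to $\bm F_2$ from different clusters containing $i$.

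For $i\not\sim j$, both $\E(K_{ij}^2u_i^2u_j^2)$ and $\E(K_{ij}^2u_i^2)$ are at most $c(\E K_{ij})^{1/2}$. Moreover, $\sum_{i\not\sim j}(\E K_{ij})^{1/2}\le N^2\pi_0^{1/2}$. The contributions just described contain at most $2m^2$ and $mN$ terms, respectively. Therefore,
\[
\E F_1^2\le cm^2N^{-2}\pi_0^{1/2},\qquad
\E\|\bm F_2\|^2\le cmN^{-1}\pi_0^{1/2},\qquad
\E\|\bm F_3\|\le c\pi_0 .
\]
Since $\|\bm\Delta\|^2=O_P(m/N)$, the second sum is $O_P(m\pi_0^{1/4}/N)$. \qed

\subsection{Auxiliary Lemmas}

\begin{lemma}
\label{lem:nu}
For the kernel $K=p$, we have $G\gamma=\nu$ and $\Var_1p+G\Var_0p=(1-\kappa_1)\gamma$. Moreover, $0\le\nu\le\min\{G,\chi^2\}$. For fixed $P_0$ and $P_1$, $\nu\to\chi^2$ as $G\to\infty$.
\end{lemma}

\begin{proof}
Integrating $p$ and $p^2$ with respect to $P_1+GP_0$ gives
\[
\kappa_1+G\kappa_0=1\quad\text{and}\quad\E_1p^2+G\,\E_0p^2=\kappa_1 .
\]
These imply both identities. The second identity shows that $\gamma\ge0$ if $\kappa_1<1$, while $\gamma=1$ if $\kappa_1=1$. Clearly $\gamma\le1$. If $L=dP_1/dP_0$ exists, then
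\[
\gamma^2=\{\E_0(L-1)p\}^2\le\chi^2\Var_0p\le\chi^2\gamma/G ,
\]
so that $\nu\le\chi^2$. Finally, $1+\nu=\E_1\{(G+1)L/(G+L)\}$, where the integrand is $G+1$ on the singular part of $P_1$. Fatou's lemma gives $\liminf\nu\ge\chi^2$.
\end{proof}

\begin{lemma}
\label{lem:moments}
Let $W_1,\ldots,W_n$ be the signals in one cluster, and let $t_1,\ldots,t_n$ be real numbers. Put $S=\sum_it_i$ and $T=S^2+\sum_it_i^2$. Then:
\begin{itemize}
\item[(i)] $\E\big(\sum_i\phi(W_i)t_i\big)^2\le T\,\E\phi^2$ for any function $\phi$.
\item[(ii)] $\E\big(\sum_{i\ne j}(K_{ij}-\kappa_1)t_it_j\big)^2\le4T^2\Var_1K$.
\item[(iii)] If $|\phi|\le1$, then $\E\big(\sum_i\phi(W_i)t_i\big)^4$ is at most an absolute constant times $T^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Given the type $a$, the sum in (i) has mean $S\,\E(\phi\mid a)$ and variance $\Var(\phi\mid a)\sum_it_i^2$. This proves~(i). Its centered part is a sum of independent terms bounded by $2|t_i|$, which proves~(iii).

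For~(ii), use the Hoeffding decomposition conditional on $a$,
\[
K_{ij}-\kappa_1=f_0(a)+f_1(a,W_i)+f_1(a,W_j)+f_2(a,W_i,W_j).
\]
Its terms are orthogonal, and $\Var_1K=\E f_0^2+2\,\E f_1^2+\E f_2^2$. The expectation in~(ii) equals
\[
\Big(S^2-\sum_it_i^2\Big)^2\E f_0^2+4\sum_it_i^2(S-t_i)^2\,\E f_1^2+2\sum_{i\ne j}t_i^2t_j^2\,\E f_2^2 .
\]
The three coefficients are at most $T^2$, $8T^2$, and $2T^2$.
\end{proof}

\begin{lemma}
\label{lem:match}
Let $\mu$ be a probability measure. Let $h\ge-1$ be a symmetric function with $\int h(x,y)\,d\mu(y)=0$ and $\|h\|<1$, where the norm is that of $L_2(\mu\otimes\mu)$. Match $2n$ indices uniformly at random, and draw the couples independently from $(1+h)\,\mu\otimes\mu$. The $\chi^2$ divergence of the resulting distribution from $\mu^{\otimes2n}$ is at most $\|h\|^2/(1-\|h\|^2)$.
\end{lemma}

\begin{proof}
The likelihood ratio is the average over matchings of $\prod(1+h(x_i,x_j))$, where the product runs over the couples. A given set $A$ of $2j$ indices is a union of couples with probability $\binom nj/\binom{2n}{2j}$. Expanding the product, the likelihood ratio is
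\[
1+\sum_{j=1}^n\frac{\binom nj}{\binom{2n}{2j}}\sum_{|A|=2j}H_A ,
\]
where $H_A$ is the average of $\prod h$ over the perfect matchings of $A$. Each $H_A$ integrates to zero in each of its variables, so the $H_A$ are mutually orthogonal and have mean zero. The triangle inequality gives $\|H_A\|\le\|h\|^j$. The divergence is therefore at most
\[
\sum_{j=1}^n\frac{\binom nj^2}{\binom{2n}{2j}}\,\|h\|^{2j}\le\sum_{j\ge1}\|h\|^{2j}. \qedhere
\]
\end{proof}

\end{document}
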